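\documentclass[11pt]{amsart}

\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}{Corollary}

\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title[A Short Proof of the Semi-Transitive Characterization]
{A Short Proof of the Semi-Transitive Characterization of
Word-Representable Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A graph is \emph{word-representable} if its edges are exactly the pairs of
letters that alternate in some word. Halld\'orsson, Kitaev and Pyatkin proved
that these are the graphs having a \emph{semi-transitive orientation}, and that
$2(n-\kappa)$ copies of each letter suffice for such a graph if it has $n$
vertices and clique number $\kappa<n$.

We give a simpler proof of this theorem: write one topological sort several
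times in a row, and move the non-neighbors of a vertex out from between two
successive copies of it. The same argument shows that $n-\kappa+1$ copies of
each letter suffice. This lowers the general bound on the representation number
from $2n-4$ to $n-1$.
\end{abstract}

\maketitle

\section{Introduction}

Every word defines a graph on its letters, in which two letters are adjacent
when their occurrences alternate. Graphs that arise in this way are called
\emph{word-representable}. For instance, $abacbc$ gives the path with edges $ab$
and $bc$. A graph is \emph{$k$-word-representable} if it arises from a word with
exactly $k$ copies of each letter.

The central theorem on these graphs is due to Halld\'orsson, Kitaev and
Pyatkin~\cite[Theorem~3]{HKP16}. It says that word-representability is
equivalent to the existence of a semi-transitive orientation, and that a
non-complete word-representable graph with $n$ vertices and clique number
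$\kappa$ is $2(n-\kappa)$-word-representable. The difficulty lies in turning an
orientation into a word.

\medskip
\noindent{\bf Our results.}
We give a short, self-contained proof of the whole theorem, with the stronger
bound $n-\kappa+1$ (Theorem~\ref{thm:main}).

The proof in~\cite{HKP16} builds a separate word for each vertex. It divides the
other vertices into five classes, sorts each class, and assembles a word of
twelve blocks. It then determines the graph of this word, shows by cases that
the first occurrences form a topological sort, and joins the words by a lemma on
covering non-edges.

We work inside the single word $PP\cdots P$, where $P$ is any topological sort.
All pairs of letters alternate in this word. To destroy the unwanted
alternations at a vertex $v$, we take two successive copies of $v$ and move each
non-neighbor between them out to the left or to the right. The one thing to
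check is that no two adjacent vertices pass each other, and there are just two
ways in which this could happen. Each such change stays within $n+1$ consecutive
positions, so the changes for different vertices can be placed side by side.
This makes a joining lemma unnecessary, and it costs one copy of $P$ per vertex
rather than two.

\medskip
\noindent{\bf Related work.}
Word-representable graphs go back to Kitaev and Seif~\cite{KS} and to Kitaev and
Pyatkin~\cite{KP}; see the book~\cite{KL}.

The closest work is~\cite{HKP16}. From it we take the plan of treating the
vertices outside a maximum clique one at a time, and the aim of leaving only
neighbors between two copies of a vertex. Our proof of the easy direction is
also theirs, restated with letter counts. Their preliminary work~\cite{HKP11}
preserved edges by taking topological sorts of several linked copies of the
orientation, which is close in spirit to rearranging $PP\cdots P$. It claimed
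that $n$ copies of each letter suffice, but the claim rested on a false lemma
and was withdrawn in~\cite{HKP16}. Corollary~\ref{cor:n} shows that the claim is
true. We know of no earlier proof of it, or of the bound $n-\kappa+1$.

Letting non-adjacent letters commute is a classical device~\cite{CF}.
Lemma~\ref{lem:shift} is essentially an observation of Develin, Macauley and
Reiner on toric directed paths~\cite[Proposition~4.2]{DMR}; its counterpart for
cyclic shifts of uniform words is in~\cite{KP}. Hefty, Horn, Muir and
Owens~\cite{HHMO} study word-representations through posets and give bounds in
terms of the maximum degree. For bipartite graphs, Mozhui and Krishna~\cite{MK}
and Colbrook and Drysdale~\cite{CD} use blocks that, like ours, contain selected
letters twice and other letters at most once. The latter paper obtains the bound
$\lceil n/4\rceil$ for bipartite graphs with $n\ge 9$.

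\medskip
\noindent{\bf Organization of the paper.}
Section~\ref{sec:def} fixes the terminology. Section~\ref{sec:char} contains the
proof and an example. Section~\ref{sec:number} draws the consequence for the
representation number, and Section~\ref{sec:open} lists two questions.

\section{Definitions and Notation}\label{sec:def}

Throughout, $G=(V,E)$ is a finite simple graph with $n$ vertices and clique
number $\kappa$. A \emph{factor} of a word is a block of consecutive letters. We
write $|W|_x$ for the number of copies of $x$ in a word $W$, and $W|_{xy}$ for
the \emph{restriction} of $W$ obtained by erasing all letters other than $x$ and
$y$. Distinct letters $x$ and $y$ \emph{alternate} in $W$ if $W|_{xy}$ has no
factor $xx$ or $yy$. The word $W$ \emph{represents} $G$ if its set of letters is
$V$ and its alternating pairs are exactly the edges of~$G$.

A word is \emph{$k$-uniform} if it has $k$ copies of each letter of $V$, and a
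\emph{permutation} is a $1$-uniform word. The least $k$ for which some
$k$-uniform word represents $G$ is the \emph{representation number} of $G$. The
word $P^k$ consists of $k$ copies of $P$ written one after another.

\begin{definition}
An orientation of $G$ is \emph{semi-transitive} if it has no directed cycle and,
whenever $x_1\to x_2\to\cdots\to x_t$ and $x_1\to x_t$, we have $x_i\to x_j$ for
all $i<j$.
\end{definition}

Every acyclic orientation has a \emph{topological sort}, that is, a permutation
in which $x$ precedes $y$ for every arc $x\to y$.

\section{Characterizing Word-Representable Graphs by Orientations}
\label{sec:char}

A path $x_1x_2\cdots x_t$ of $G$ \emph{follows} a permutation $P$ if
$x_1,x_2,\ldots,x_t$ occur in $P$ in this order. Call $P$ \emph{good} if every
path that follows $P$ and has adjacent ends induces a clique. A topological sort
of a semi-transitive orientation is good, because the paths that follow it are
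the directed paths.

We first note that a good permutation may be read cyclically from any starting
point.

\begin{lemma}\label{lem:shift}
If the permutation $AB$ is good, then so is $BA$.
\end{lemma}

\begin{proof}
A path following $BA$ has the form $YX$, where $Y$ is a subsequence of $B$ and
$X$ is a subsequence of $A$. If its ends are adjacent, then $XY$ is also a path
with adjacent ends. This path follows $AB$, so its vertices form a clique.
\end{proof}

The next lemma clears the non-neighbors of $v$ from between two copies of~$v$.

\begin{lemma}\label{lem:clear}
Let $vQ$ be a good permutation with first letter $v$. Then $Q$ splits into three
possibly empty subsequences $L$, $N$, $R$, where $N$ consists of the neighbors
of $v$, such that the words
\[
  v\,Q\,v \qquad\text{and}\qquad L\,v\,N\,v\,R
\]
have the same restriction to every edge of $G$.
\end{lemma}

\begin{proof}
Call a letter $x$ of $Q$ \emph{reachable} if some path from $v$ to $x$ follows
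$vQ$. All letters of $N$ are reachable. Let $R$ consist of the other reachable
letters, and $L$ of the unreachable ones.

For an edge $vy$, both restrictions are $vyv$. Any other edge is of the form
$xy$ with $x$ before $y$ in $Q$. The order of $x$ and $y$ can be reversed only
in the following two cases, and neither occurs.
\begin{itemize}
\item \emph{$x$ is in $N$ or $R$, and $y$ is in $L$.} The path from $v$ to $x$
extends to $y$. Thus $y$ is reachable, and so is not in $L$.
\item \emph{$x$ is in $R$, and $y$ is in $N$.} The extended path $v\cdots xy$
follows $vQ$ and has adjacent ends, so it induces a clique. Thus $x$ is a
neighbor of $v$, and so is not in $R$. \qedhere
\end{itemize}
\end{proof}

The theorem now follows by applying Lemma~\ref{lem:clear} in disjoint places.

\begin{theorem}\label{thm:main}
A graph $G$ has a representing word if and only if it has a semi-transitive
orientation. In that case $G$ is $k$-word-representable for every
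$k\ge n-\kappa+1$, and in particular for $k=2(n-\kappa)$ if $G$ is not complete.
\end{theorem}

\begin{proof}
Suppose that $W$ represents $G$. Orient each edge away from the end that appears
first in $W$. This orientation is acyclic. For distinct $x$ and $y$, we have
$x\to y$ exactly when $W|_{xy}=xyxy\cdots$, that is, when
$0\le |U|_x-|U|_y\le 1$ for every prefix $U$ of $W$. If
$x_1\to\cdots\to x_t$ and $x_1\to x_t$, then every prefix $U$ satisfies
\[
  |U|_{x_1}\ge |U|_{x_2}\ge\cdots\ge |U|_{x_t}\ge |U|_{x_1}-1 .
\]
Hence $x_i\to x_j$ for all $i<j$, and the orientation is semi-transitive.

Conversely, let $P$ be a topological sort of a semi-transitive orientation of
$G$. Let $v_1,\ldots,v_m$ be the $m=n-\kappa$ vertices outside a maximum clique,
listed in the order of $P$, and let $k\ge m+1$. For $1\le i\le m$, consider the
factor $v_iQ_iv_i$ of $P^k$ that runs from the $i$th to the $(i+1)$st copy of
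$v_i$. These factors are disjoint: the $i$th one ends at $v_i$ in the $(i+1)$st
copy of $P$, and the next one starts later in that copy, at $v_{i+1}$.

Each $v_iQ_i$ is a cyclic shift of $P$, so it is good by Lemma~\ref{lem:shift}.
Replace each factor $v_iQ_iv_i$ by the word $L_iv_iN_iv_iR_i$ of
Lemma~\ref{lem:clear}. The result is a $k$-uniform word $W$, and it represents
$G$:
\begin{itemize}
\item If $xy$ is an edge, then $W|_{xy}=P^k|_{xy}$, so $x$ and $y$ alternate.
\item Of two non-adjacent vertices, at least one lies outside the clique, say
$v_i$. The other does not occur in the factor $v_iN_iv_i$, so the two do not
alternate.
\end{itemize}
Finally, if $G$ is not complete, then $m\ge 1$ and hence $2m\ge m+1$.
\end{proof}

As an example, take the $5$-cycle with edges $13$, $35$, $25$, $24$, $14$, each
oriented towards its larger end. With $P=12345$ and the clique $\{3,5\}$, we
have $(v_1,v_2,v_3)=(1,2,4)$, and the construction reads
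\begin{align*}
  P^4&=(1\,2345\,1)\ (2\,3451\,2)\ 3\ (4\,5123\,4)\ 5,\\
  W  &=(2\,1\,34\,1\,5)\ (3\,2\,45\,2\,1)\ 3\ (5\,4\,12\,4\,3)\ 5.
\end{align*}
In the first factor, the neighbors $3$ and $4$ stay between the copies of $1$.
The letter $5$ is reachable by the path $135$ and moves right, while $2$ is
unreachable and moves left.

\section{Bounding the Representation Number}\label{sec:number}

In terms of $n$ alone, the bounds in~\cite{HKP16} are $2n-4$ in general and
$2\lfloor 2n/3\rfloor$ for $3$-colorable graphs. The following bound is smaller
than both as soon as $n\ge 4$.

\begin{corollary}\label{cor:n}
A word-representable graph with $n\ge 3$ vertices has representation number at
most $n-1$.
\end{corollary}

\begin{proof}
If the graph has an edge, then $\kappa\ge 2$ and Theorem~\ref{thm:main} applies
with $k=n-1$. Otherwise, if its vertices are $x_1,\ldots,x_n$, it is represented
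by the $2$-uniform word $x_1x_1x_2x_2\cdots x_nx_n$.
\end{proof}

For odd $n\ge 5$, a crown graph with an added universal vertex has
representation number $\lfloor n/2\rfloor$~\cite[Theorem~4]{HKP16}. So
Corollary~\ref{cor:n} is within a factor of two of the truth for these $n$.

\section{Conclusions}\label{sec:open}

A semi-transitively oriented graph can be represented by making disjoint local
changes to a power of any one of its topological sorts. We leave two questions,
the first of which narrows a problem from~\cite{HKP16}.

\begin{enumerate}
\item Where between about $n/2$ and $n-1$ does the largest representation number
of a word-representable graph on $n$ vertices lie?
\item The bound $n-\kappa+1$ is attained when $n-\kappa\le 1$. For which other
values of $n-\kappa$ can it be attained?
\end{enumerate}

\end{document}
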